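\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Mean oscillation and the asymptotic simplification of aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of the aggregation-diffusion equation with linear diffusion approach the heat kernel whenever the interaction potential $W$ is even and its mean oscillation vanishes at small and at large scales. The potential may be unbounded, none of its derivatives is assumed integrable, and the initial datum is any probability measure. The decay estimates, and the bound on the distance to the linear heat flow, are uniform in the datum. Among Lipschitz potentials, the large-scale condition is also necessary if $|x||\nabla W|$ is bounded or if $W$ is radial and attractive. For integrable potentials and data with a first moment we obtain the optimal rate $t^{-1/2}$ in every dimension. This settles dimensions one and two, left open by Carrillo, G\'omez-Castro, Yao and Zeng. The proof uses a free energy truncated at a large length scale, which is finite without any assumption on moments or entropy.
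\end{abstract}

\textbf{Keywords:} aggregation-diffusion, heat kernel, mean oscillation, optimal rates

\textbf{MSC (2020):} 35B40, 35B45, 35K55, 35Q84

\section{Introduction}

This paper concerns the behaviour for large times of probability solutions to
\begin{equation}\label{P}\tag{P}
\frac{\partial\rho}{\partial t}=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho)\qquad\text{in }(0,\infty)\times\Rn,
\end{equation}
where $n\ge1$ and the potential $W\in L^1_{loc}(\Rn)$ is always assumed to be even. Other masses are handled by multiplying $W$ by a constant, which affects none of our hypotheses. Writing $K_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, we ask for which potentials
\begin{equation}\label{simp}
\|\rho(t)-K_t\|_{L^1}\to0\qquad\text{as }t\to\infty,
\end{equation}
and how fast the convergence is.

Early results on this question include \cite{KSu} for $n=1$, \cite{CCS} under smallness conditions, and \cite{Bed}, which also treats nonlinear diffusion. Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} showed that the dissipation of the free energy can replace smallness. Their Theorem 1.2 assumes that $W\in\mathcal W^{1,\infty}\cap L^1$, that $\nabla W\in L^n$, that $\Delta W\in L^{n/2}$ if $n\ge2$, and that $\rho_0$ has finite entropy and second moment. Its conclusion is that, for large $t$,
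\begin{equation}\label{oldrates}
\|\rho(t)-K_t\|_{L^1}\le C\begin{cases}t^{-1/4}&n=1,\\ t^{-1/2}(\log t)^{1/2}&n=2,\\ t^{-1/2}&n\ge3.\end{cases}
\end{equation}
Improving the first two rates is stated there as an open problem. The same paper obtains slower rates for bounded potentials whose derivatives have suitable integrability, which allows power-like decay.

The most recent results we know of are due to Karch and Soga. In \cite[Theorem 2.1]{KSo} they prove convergence in every $L^p$, without a rate and with no condition on $\Delta W$. They assume that $\nabla W\in L^n$, that $|x||\nabla W|$ is bounded, that $W\in\mathcal W^{1,\infty}$ if $n\ge2$, and that $\rho_0$ is bounded with finite second moment. In \cite[Theorem 2.3]{KSo} they treat singular superharmonic kernels, perturbed by a kernel whose gradient is small in $L^n$. On the other hand, logarithmic potentials lead to profiles which are not Gaussian, see \cite{BDP} and \cite[Theorem 2.5]{KSo}.

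We show that the problem is governed by a quantity which involves no derivative of $W$. Let $\avg fQ$ be the average of $f$ over a cube $Q$ with sides parallel to the axes, and set
\[
\omega(R)=\sup\big\{\avg{|W-\avg WQ|}Q:\ Q\text{ is a cube of side }R\big\}.
\]
Our hypotheses are
\begin{gather}
\omega(R)\to0\quad\text{as }R\to0,\label{H0}\tag{H$_0$}\\
\omega(R)\to0\quad\text{as }R\to\infty.\label{Hinf}\tag{H$_\infty$}
\end{gather}
Condition \eqref{H0} is the vanishing mean oscillation of Sarason \cite{Sar}. It holds for every uniformly continuous $W$, and it provides well-posedness. Condition \eqref{Hinf} holds if $W$ has a finite limit at infinity, or if $W\in L^q$ for some $q<\infty$. It also holds for unbounded potentials such as $\pm(\log(2+|x|))^\beta$ with $0<\beta<1$, and it fails for $\beta=1$. The assumption $\nabla W\in L^n$ alone implies both conditions. Hence all the potentials in \cite[Theorems 1.2 and 1.3]{CGYZ} and \cite[Theorem 2.1]{KSo} are included. These facts are checked in Appendix \ref{app}.

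Our first result is that solutions decay like the heat kernel, with constants that do not depend on the datum. We denote by $\mathcal P$ the set of probability measures on $\Rn$. Solutions are understood in the mild sense specified in Section \ref{sec:wp}.

\begin{theorem}\label{thm:decay}
Assume \eqref{H0} and \eqref{Hinf}. For every $\rho_0\in\mathcal P$, problem \eqref{P} has a unique solution. It is a smooth probability density for $t>0$. For every multi-index $\alpha$, every $p\in[1,\infty]$ and every $t>0$,
\[
\|\partial^\alpha\rho(t)\|_{L^p}\le Ct^{-\frac{|\alpha|}2-\frac n2(1-\frac1p)},\qquad
\|\nabla W*\rho(t)\|_{L^\infty}\le C\,\frac{\omega(\sqrt t)}{\sqrt t},
\]
where $C$ depends only on $n$, $\alpha$ and $W$.
\end{theorem}

The proof has two parts. In Section \ref{sec:wp} we show that, on densities which are smooth at the length scale $R$, the interaction is a perturbation of the Laplacian of relative size $\omega(R)$. A fixed-point argument with scale-invariant time weights, in the manner of Kato \cite{Kato}, then controls the solution for short times. It also controls it for all later times once the solution has become very flat. Fixed-point theories for rough kernels can be found in \cite{CJM,HRZ}, and the latter includes large-time decay for small data.

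The main point is that every solution does become flat, within a time independent of $\rho_0$. As in \cite{CGYZ}, this comes from the dissipation of the free energy $\int\rho\log\rho+\frac12\int\rho\,W*\rho$. In our setting both integrals may diverge, so in Section \ref{sec:energy} we remove from each of them the contribution of the scales larger than $R$. The remainder is bounded, and it decreases up to an error $O(R^{-2})$ per unit time. This gives a time at which the dissipation is small. At that time $\rho$ is locally close to a multiple of $e^{-W*\rho}$, and the John--Nirenberg inequality shows that this weight is almost constant on large cubes. The passage from small dissipation to local equilibrium is in the spirit of the entropy method for hydrodynamic limits \cite{GPV}. The two parts are combined in Section \ref{sec:prop}.

In Section \ref{sec:conv} we deduce the asymptotic simplification, with a rate expressed through $\omega$.

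\begin{theorem}\label{thm:conv}
Assume \eqref{H0} and \eqref{Hinf}, and let $\rho_0\in\mathcal P$. For all $\alpha$, $p\in[1,\infty]$ and $t>0$,
\begin{equation}\label{rate1}
t^{\frac{|\alpha|}2+\frac n2(1-\frac1p)}\big\|\partial^\alpha(\rho(t)-K_t*\rho_0)\big\|_{L^p}\le\frac C{\sqrt t}\int_0^{\sqrt t}\omega(r)\dd r .
\end{equation}
If $m=\int|x|\dd\rho_0$ is finite, the left-hand side is also bounded by
\begin{equation}\label{rate2}
\frac Ct\int_0^{\sqrt t}(m+r)\,\omega(r)\dd r .
\end{equation}
The constants depend only on $n$, $\alpha$ and $W$. For every $\rho_0\in\mathcal P$ we have \eqref{simp} and, more generally,
\begin{equation}\label{simpp}
t^{\frac{|\alpha|}2+\frac n2(1-\frac1p)}\big\|\partial^\alpha(\rho(t)-K_t)\big\|_{L^p}\to0\qquad\text{as }t\to\infty.
\end{equation}
If $m<\infty$ and $\omega(R)=O(R^{-\gamma})$ as $R\to\infty$ for some $\gamma\in(0,1]$, then $\|\rho(t)-K_t\|_{L^1}=O(t^{-\gamma/2})$.
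\end{theorem}

For instance, let $n\ge2$ and $\nabla W\in L^q\cap L^\infty$ with $\frac n2\le q<n$. Then we may take $\gamma=\frac nq-1$. The rate that follows from \cite[Theorem 5.4]{CGYZ}, under further conditions on $\Delta W$, is at best $t^{-\gamma/4}$.

For integrable potentials we can replace \eqref{oldrates} by the optimal rate, and identify the leading effect of the interaction in low dimensions.

\begin{theorem}\label{thm:L1}
Let $W\in L^1(\Rn)$ satisfy \eqref{H0}, and let $\rho_0\in\mathcal P$ have finite first moment $m$. Then, in every dimension,
\begin{equation}\label{optimal}
\|\rho(t)-K_t\|_{L^1}\le C(n,W)\,(1+m)\,t^{-1/2}\qquad\text{for }t\ge1 .
\end{equation}
Moreover, with $\kappa=\int W$, the following expansions hold in $L^1$ as $t\to\infty$:
\begin{equation}\label{second}
\rho(t)-K_t*\rho_0=\begin{cases}
\displaystyle\frac\kappa2\int_0^t\frac{\Delta K_{t-s/2}}{\sqrt{8\pi s}}\dd s+o(t^{-1/2})&n=1,\\[3mm]
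\displaystyle\frac\kappa{16\pi}\,(\log t)\,\Delta K_t+o(t^{-1}\log t)&n=2,\\[3mm]
O(t^{-1})&n\ge3.
\end{cases}
\end{equation}
\end{theorem}

The exponent in \eqref{optimal} cannot be improved for any $W$, since translates of solutions are solutions and two distinct translates of $K_t$ lie at distance of order $t^{-1/2}$. If $\rho_0$ is centred and has finite second moment, then $\|K_t*\rho_0-K_t\|_{L^1}=O(t^{-1})$, see \cite{DZ}. For such data and $\kappa\ne0$, \eqref{second} shows that $\|\rho(t)-K_t\|_{L^1}$ is exactly of order $t^{-1/2}$ if $n=1$, and $t^{-1}\log t$ if $n=2$. A similar division into three cases occurs for convection-diffusion equations \cite{Zua}.

Finally, \eqref{Hinf} is necessary in two natural classes of potentials. Lipschitz potentials satisfy \eqref{H0}, which is enough for \eqref{P} to be well posed (Theorem \ref{thm:wp}).

\begin{theorem}\label{thm:nec}
Let $W$ be Lipschitz.
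\begin{enumerate}
\item[(a)] Suppose that $|x||\nabla W(x)|$ is bounded. If \eqref{Hinf} holds, then every solution satisfies \eqref{simp}. If \eqref{Hinf} fails, then no solution does.
\item[(b)] Suppose that $W(x)=w(|x|)$ with $w$ monotone. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $w(2r)-w(r)\to0$ as $r\to\infty$;
\item[(ii)] \eqref{Hinf} holds;
\item[(iii)] for one, or equivalently for every, $\rho_0\in\mathcal P$ with finite second moment, \eqref{simp} holds and $t^{-1}\int|x|^2\rho(t)\dd x\to2n$.
\end{enumerate}
If $w$ is non-decreasing, the last limit can be omitted from (iii).
\end{enumerate}
\end{theorem}

Thus, for an attractive radial Lipschitz potential, all solutions satisfy \eqref{simp} exactly when $e^w$ is slowly varying. The dividing line is not a growth rate. Indeed, \eqref{simp} always holds for $W=(\log(2+|x|))^{1/2}$, and it never holds for the smooth bounded potential $W=\sin\log(1+|x|^2)$. We do not claim that \eqref{Hinf} is necessary outside these two classes. Nor do our results cover the Riesz kernels or the non-even kernels allowed in \cite[Theorem 2.3]{KSo}.

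\section{Well-posedness and regularity}\label{sec:wp}

In this section we assume only \eqref{H0}. Throughout the paper, constants $C$ may depend on $n$, on $W$ and on the order of the norms involved, but not on $\rho_0$, $t$ or $R$.

\paragraph{Splitting of the potential.}
Fix an even function $0\le\varphi\in C_c^\infty((-\frac12,\frac12)^n)$ with integral one, let $\varphi_R=R^{-n}\varphi(\cdot/R)$, and define the even functions
\[
W_R^\flat=\varphi_R*W,\qquad W_R^\sharp=W-W_R^\flat .
\]
Let $Q$ be a cube of side $R$ and centre $x$. Subtracting $\avg WQ$ from $W$ inside the convolution gives $|W^\flat_R(x)-\avg WQ|+R|\nabla W_R^\flat(x)|\le C\omega(R)$. The gradient bound holds at every point, so $|W_R^\flat-\avg WQ|\le C\omega(R)$ on all of $Q$. Therefore, with $C=C(n)$,
\begin{equation}\label{split}
\|\nabla W_R^\flat\|_{L^\infty}\le C\frac{\omega(R)}R,\qquad \avg{|W_R^\sharp|}Q\le C\omega(R)\quad\text{for every cube $Q$ of side }R.
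\end{equation}
Dividing a cube of side $2R$ into $2^n$ cubes and using \eqref{split}, we find $\omega(2R)\le C\omega(R)$. By inclusion of cubes, $\omega(r)\le2(R/r)^n\omega(R)$ for $r\le R$. Hence $\omega$ is bounded on bounded intervals, and
\begin{equation}\label{doubling}
C^{-1}\omega(R)\le\omega(r)\le C\omega(R)\qquad\text{for }R/2\le r\le R.
\end{equation}

\paragraph{Scaled norms.}
Let $\delta_hf=f(\cdot+h)-f$. For an integer $k\ge0$ and $R>0$, set
\[
\|f\|_{k,R}=\sum_{|\alpha|\le k}R^{|\alpha|}\|\partial^\alpha f\|_{L^1},\qquad
\|f\|_{k+\frac12,R}=\|f\|_{k,R}+\sup_{h\ne0}\Big(\frac R{|h|}\Big)^{\frac12}\|\delta_hf\|_{k,R}.
\]
These norms are translation invariant and non-decreasing in $R$. They satisfy $\|f\|_{\sigma,2R}\le2^\sigma\|f\|_{\sigma,R}$, and $\|f\|_{\sigma,R}\le C\|f\|_{\sigma',R}$ for $\sigma\le\sigma'$.

Let $\mathcal Q_R$ be the standard tiling of $\Rn$ by cubes of side $R$. The embedding $\mathcal W^{n,1}(Q)\subset L^\infty(Q)$ gives
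\begin{equation}\label{amalgam}
\sum_{Q\in\mathcal Q_R}|Q|\,\|f\|_{L^\infty(Q)}\le C\|f\|_{n,R}.
\end{equation}
From this, using interpolation between $L^1$ and $L^\infty$ in the first line and \eqref{split} in the second, we get
\begin{gather}
R^{|\alpha|+n(1-\frac1p)}\|\partial^\alpha f\|_{L^p}\le C\|f\|_{|\alpha|+n,R},\label{embed}\\
\big\||W_R^\sharp|*|f|\big\|_{L^\infty}\le C\omega(R)\|f\|_{n,R}.\label{sharp}
\end{gather}

\paragraph{The nonlinear term.}
For $g\in\mathcal W^{1,1}$ we define the locally integrable vector field
\begin{equation}\label{drift}
\nabla W*g=\nabla W_R^\flat*g+W_R^\sharp*\nabla g .
\end{equation}
The function $W_R^\flat-W_{R'}^\flat=W_{R'}^\sharp-W_R^\sharp$ is Lipschitz and uniformly locally integrable, hence bounded. So \eqref{drift} does not depend on $R$. For Lipschitz $W$ it is the usual convolution.

From now on, $\sigma=k+\frac32$ with $k\ge2n$ an integer.

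\begin{lemma}\label{lem:bilinear}
For every $R>0$,
\begin{align}
\|\nabla W*g\|_{L^\infty}&\le C\frac{\omega(R)}R\|g\|_{n+1,R},\label{b1}\\
\|f\,\nabla W*g\|_{\sigma-1,R}&\le C\frac{\omega(R)}R\|f\|_{\sigma,R}\|g\|_{\sigma,R}.\label{b2}
\end{align}
Moreover, $\int f\,\nabla W*f\dd x=0$ for $f\in\mathcal W^{n+1,1}$.
\end{lemma}

\begin{proof}
Estimate \eqref{b1} follows from \eqref{split} and \eqref{sharp}. Next we show that
\begin{equation}\label{b3}
\|f\,\nabla W*g\|_{k,R}\le C\frac{\omega(R)}R\|f\|_{k,R}\|g\|_{k+1,R}.
\end{equation}
By density we may take $f,g\in C_c^\infty$. We must bound $R^{|\alpha|+|\beta|}\|\partial^\alpha f\,\nabla W*\partial^\beta g\|_{L^1}$ for $|\alpha|+|\beta|\le k$. If $|\beta|\le k-n$, we apply \eqref{b1} to $\partial^\beta g$. Otherwise $|\alpha|<n\le k-n$, and Fubini's theorem gives
\[
\|\partial^\alpha f\,\nabla W*\partial^\beta g\|_{L^1}\le\|\nabla W_R^\flat\|_{L^\infty}\|\partial^\alpha f\|_{L^1}\|\partial^\beta g\|_{L^1}+\big\||W_R^\sharp|*|\partial^\alpha f|\big\|_{L^\infty}\|\nabla\partial^\beta g\|_{L^1}.
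\]
We then use \eqref{split}, and \eqref{sharp} for $\partial^\alpha f$. This proves \eqref{b3}. Applying \eqref{b3} to both terms of
\[
\delta_h(f\,\nabla W*g)=\delta_hf\;\nabla W*g(\cdot+h)+f\;\nabla W*\delta_hg
\]
yields \eqref{b2}. The last assertion holds for $f\in C_c^\infty$ because $\nabla W$ is an odd distribution, and it extends by \eqref{b1}.
\end{proof}

\paragraph{Linear estimates.}
For a vector field $F$ we write $\nabla K_t*F=\sum_i\partial_iK_t*F_i$. If $0\le s\le t/2$, the scaling of the heat kernel gives
\begin{equation}\label{early}
\|\nabla K_{t-s}*F\|_{\sigma,\sqrt t}\le\begin{cases}Ct^{-1/2}\|F\|_{L^1},\\[1mm] Ct^{-1}\int|y||F(y)|\dd y&\text{if }\int F=0.\end{cases}
\end{equation}
For the second bound, write the convolution as $\int(\nabla K_{t-s}(\cdot-y)-\nabla K_{t-s})\cdot F(y)\dd y$.

Estimate \eqref{schauder} below is an $L^1$ form of the parabolic Schauder estimate (compare \cite{DG}). We include its short proof.

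\begin{lemma}\label{lem:linear}
There is $A=A(n,\sigma)$ such that, for $\rho_0\in\mathcal P$ and $0<a<t$,
\begin{equation}\label{free}
\|K_t*\rho_0\|_{\sigma,\sqrt t}\le A,\qquad\|K_{t-a}*f\|_{\sigma,\sqrt t}\le A\|f\|_{\sigma,\sqrt a}.
\end{equation}
Furthermore, for $0\le a<t$,
\begin{equation}\label{schauder}
\Big\|\int_a^t\nabla K_{t-s}*F(s)\dd s\Big\|_{\sigma,\sqrt t}\le C\sup_{a<s<t}\sqrt s\,\|F(s)\|_{\sigma-1,\sqrt s}.
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\|K_t\|_{\sigma,\sqrt t}$ does not depend on $t$, which gives the first bound. For the second, we place the norm on $f$ if $t\le2a$, and on $K_{t-a}$ if $t\ge2a$.

In \eqref{schauder} we may assume, by scaling, that $t=1$ and that the supremum equals $1$. The times $s\le\frac12$ are handled by \eqref{early}, since $\|F(s)\|_{L^1}\le s^{-1/2}$. Let $s>\frac12$ and $\tau=1-s$, and let $g$ be a component of $\partial^\alpha F(s)$ with $|\alpha|\le k$. Then $\|\delta_hg\|_{L^1}\le C|h|^{1/2}$. Derivatives of $K_\tau$ have integral zero, so
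\[
\|D^jK_\tau*g\|_{L^1}\le\int|D^jK_\tau(h)|\,\|\delta_{-h}g\|_{L^1}\dd h\le C\tau^{\frac14-\frac j2},\qquad j=1,2,3.
\]
It follows that
\[
\|\nabla K_\tau*F(s)\|_{k+1,1}\le C\tau^{-\frac34},\qquad
\|\delta_h(\nabla K_\tau*F(s))\|_{k+1,1}\le C\min\{\tau^{-\frac34},|h|\tau^{-\frac54}\}.
\]
The integrals of these bounds over $0<\tau<\frac12$ are at most $C$ and $C|h|^{1/2}$, respectively.
\end{proof}

\paragraph{The fixed-point problem.}
For $0\le a<T\le\infty$, let $X^\sigma(a,T)$ be the Banach space of continuous $L^1$-valued functions of the finite times $t\in(a,T]$ such that $\|u\|_X=\sup_t\|u(t)\|_{\sigma,\sqrt t}<\infty$. By interpolation, its elements are continuous with values in $\mathcal W^{k+1,1}$. Define
\[
\mathcal B_a(u,v)(t)=\int_a^t\nabla K_{t-s}*\big(u(s)\,\nabla W*v(s)\big)\dd s .
\]
This is continuous in time with values in $L^1$. By \eqref{b2} and \eqref{schauder}, there is $B=B(n,\sigma)$ such that
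\begin{equation}\label{B}
\|\mathcal B_a(u,v)\|_X\le B\sup_{a<t<T}\omega(\sqrt t)\;\|u\|_X\|v\|_X .
\end{equation}
Set $\ee_\sigma=1/(16AB)$.

\begin{lemma}\label{lem:fixed}
Suppose that $\omega(\sqrt t)\le\ee_\sigma$ for $a<t<T$, and let $v\in X^\sigma(a,T)$ with $\|v\|_X\le2A$. Then the equation $u=v+\mathcal B_a(u,u)$ has a solution with $\|u\|_X\le4A$.
\end{lemma}

\begin{proof}
By \eqref{B}, the map $u\mapsto v+\mathcal B_a(u,u)$ sends the closed ball of radius $4A$ into itself, with Lipschitz constant $\frac12$.
\end{proof}

A \emph{solution} of \eqref{P} with datum $\rho_0$ is a function $\rho$ which belongs to $X^{2n+3/2}(0,T)$ for every $T<\infty$ and satisfies
\begin{equation}\label{mild}
\rho(t)=K_t*\rho_0+\mathcal B_0(\rho,\rho)(t),\qquad t>0 .
\end{equation}

\begin{theorem}[Global well-posedness]\label{thm:wp}
Assume \eqref{H0}. Every $\rho_0\in\mathcal P$ gives rise to a unique solution. It is a probability density for $t>0$, it belongs to $C^1((0,\infty);\mathcal W^{j,1})$ for every $j$, and
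\begin{equation}\label{unit}
\|\rho(t)\|_{j,\min\{\sqrt t,1\}}\le M_j\qquad\text{for all }t>0,
\end{equation}
where $M_j$ depends only on $j$, $n$ and $W$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Uniqueness.} Suppose that $\rho$ and $\bar\rho$ satisfy \eqref{mild} on $(0,T]$ and have norm at most $N$ in $X^{2n+3/2}(0,T)$. Choose $T'\le T$ with $2NB\sup_{t<T'}\omega(\sqrt t)<1$. By \eqref{B}, $\rho=\bar\rho$ on $(0,T']$. A time translate $\rho(t_0+\cdot)$ satisfies \eqref{mild} with datum $\rho(t_0)$. Its norm is still at most $N$, since $\|\cdot\|_{\sigma,R}$ is monotone in $R$. Finitely many repetitions give $\rho=\bar\rho$ on $(0,T]$.

\textbf{Step 2. Local existence and positivity.} Fix $\sigma$, and choose $T_\sigma\in(0,1]$ such that $\omega(\sqrt t)\le\ee_\sigma$ for $t\le T_\sigma$. Lemma \ref{lem:fixed} gives $\rho$ satisfying \eqref{mild} on $(0,T_\sigma]$, with norm at most $4A$ in $X^\sigma(0,T_\sigma)$. It has integral one and solves \eqref{P} in distributions. By \eqref{b3}, the right-hand side of \eqref{P} is continuous with values in $\mathcal W^{k-1,1}$, so $\rho$ is $C^1$ with values in that space.

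The drift $b=\nabla W*\rho$ lies in $\mathcal W^{1,\infty}$ by \eqref{b1}. Kato's inequality gives, for almost every $t$,
\[
\frac{\mathrm d}{\mathrm dt}\|\rho\|_{L^1}=\int\operatorname{sgn}(\rho)\Delta\rho\dd x+\int\nabla\cdot(|\rho|b)\dd x\le0 .
\]
By \eqref{B} and \eqref{H0}, $\|\rho(t)-K_t*\rho_0\|_{L^1}\to0$ as $t\to0$. Hence $\|\rho(t)\|_{L^1}\le1=\int\rho(t)$, which means that $\rho(t)\ge0$.

\textbf{Step 3. Continuation.} The time $T_\sigma$ is the same for all data in $\mathcal P$. We restart at the multiples of $T_\sigma/2$. By Step 1 the pieces agree where they overlap, and they form a global solution which does not depend on $\sigma$. For $t>T_\sigma$, we apply Step 2 to the datum $\rho(t-T_\sigma)$ and get $\|\rho(t)\|_{\sigma,\sqrt{T_\sigma}}\le4A$. As $\sigma$ is arbitrary, \eqref{unit} follows.
\end{proof}

If $\rho_0\in L^1$, Step 2 shows that $\rho\in C([0,\infty);L^1)$. For Lipschitz $W$, our solution is therefore the mild solution of \cite[Theorem 2.1]{CGYZ}.

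\section{Dissipation of a truncated free energy}\label{sec:energy}

We now assume both \eqref{H0} and \eqref{Hinf}, so that $\omega$ is bounded. Let $\mathcal S$ be the set of probability densities $f$ with $\|f\|_{j,1}\le M_j$ for every $j$. By \eqref{unit}, every solution lies in $\mathcal S$ for $t\ge1$. By \eqref{b1}, there is $L$ such that $\|\nabla W*f\|_{L^\infty}\le L$ for all $f\in\mathcal S$.

For $f\in\mathcal S$ we introduce the flux, the dissipation and the Fisher information,
\[
J=\nabla f+f\,\nabla W*f,\qquad D[f]=\int\frac{|J|^2}f\dd x,\qquad I[f]=\int\frac{|\nabla f|^2}f\dd x .
\]
Both $\nabla f$ and $J$ vanish on $\{f=0\}$, and all quotients are set to zero there. Note that $\|J\|_{L^1}\le D[f]^{1/2}$.

The functionals $I$ and $D$ are bounded on $\mathcal S$, by a local form of Glaeser's inequality \cite{Gla}. Indeed, let $\Gamma(x)=\sup_{B_1(x)}(f+|D^2f|)$. Taylor's formula gives $0\le f(x)-r|\nabla f(x)|+\frac12r^2\Gamma(x)$ for $0\le r\le1$. Where $f>0$, the choice $r=\sqrt{f/\Gamma}$ yields $|\nabla f|^2/f\le\frac94\Gamma$. Finally, $\int\Gamma\le CM_{n+2}$ by \eqref{amalgam}, and $D\le2I+2L^2$.

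For $R\ge1$ we define
\[
E_R[f]=H_R[f]+\frac12\int f\,W_R^\sharp*f\dd x,\qquad H_R[f]=\int_0^{R^2}I[K_s*f]\dd s .
\]
By de Bruijn's identity \cite{Stam}, $H_R[f]$ is the difference between the entropies of $f$ and $K_{R^2}*f$ when these are finite. We do not need them to be finite.

\begin{lemma}\label{lem:time}
For every $\theta>0$ there is $T_\theta<\infty$, independent of $\rho_0$, such that every solution satisfies $D[\rho(t_0)]\le\theta$ at some time $t_0\in[1,T_\theta]$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|K_s*J|^2\le(K_s*f)\,K_s*(|J|^2/f)$. The same argument applies to $K_s*\nabla f=\nabla K_s*f$, in either form. Since $I[K_s]=n/(2s)$, we obtain
\begin{equation}\label{jensen}
\int\frac{|K_s*J|^2}{K_s*f}\dd x\le D[f],\qquad I[K_s*f]\le\min\Big\{I[f],\frac n{2s}\Big\}.
\end{equation}
Together with \eqref{sharp}, this shows that $|E_R|\le C_R$ on $\mathcal S$, for some $C_R$ depending only on $R$, $n$ and $W$.

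To compute the evolution of $H_R$, let $\Phi_\ee(z)=\int_0^z\log(\zeta+\ee)\dd\zeta$. The function $\Phi_\ee(u)$ is integrable whenever $0\le u\in L^1\cap L^\infty$. If $u\ge0$ is $C^1$ in time with values in every $\mathcal W^{j,1}$, and $\partial_tu=\nabla\cdot G$ with $G(t)\in\mathcal W^{1,1}$, then
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\int\Phi_\ee(u)\dd x=-\int\frac{\nabla u\cdot G}{u+\ee}\dd x .
\end{equation}
Applying this to the heat flow and using monotone convergence, we find
\[
H_R[f]=\lim_{\ee\to0}\int\big(\Phi_\ee(f)-\Phi_\ee(K_{R^2}*f)\big)\dd x .
\]
Next we apply \eqref{chain} to $\rho$, with $G=J$ its flux, and to $\bar\rho=K_{R^2}*\rho$, with $G=K_{R^2}*J$. We integrate in time and let $\ee\to0$. Dominated convergence applies by \eqref{jensen} and the boundedness of $I$ and $D$, and it gives
\[
H_R[\rho(T)]-H_R[\rho(1)]=\int_1^T\!\!\int\Big(-\frac{\nabla\rho\cdot J}\rho+\frac{\nabla\bar\rho\cdot(K_{R^2}*J)}{\bar\rho}\Big)\dd x\dd t .
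\]
Since $W_R^\sharp$ is even, \eqref{drift} yields
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int\rho\,W_R^\sharp*\rho\dd x=-\int J\cdot(W_R^\sharp*\nabla\rho)\dd x=-\int J\cdot\big(\nabla W*\rho-\nabla W_R^\flat*\rho\big)\dd x .
\]
Adding the two identities,
\[
E_R[\rho(T)]-E_R[\rho(1)]=\int_1^T\Big(-D[\rho]+\int\frac{\nabla\bar\rho\cdot(K_{R^2}*J)}{\bar\rho}\dd x+\int J\cdot(\nabla W_R^\flat*\rho)\dd x\Big)\dd t .
\]
By \eqref{jensen} and \eqref{split}, the two inner integrals add up to at most
\[
\Big(\sqrt{n/2}+C\omega(R)\Big)R^{-1}D[\rho]^{1/2}\le\tfrac12D[\rho]+CR^{-2}.
\]
We conclude that
\[
\frac1{T-1}\int_1^TD[\rho(t)]\dd t\le\frac{4C_R}{T-1}+\frac C{R^2}.
\]
It remains to choose first $R$ and then $T$ large.
\end{proof}

Next we show that a density with small dissipation is flat. We use the following form of the John--Nirenberg inequality \cite{JN}. There are $c_n,C_n>0$ such that, if $\avg{|v-\avg vQ|}Q\le c_n$ for all cubes $Q$, then $\avg{e^{3|v-\avg vQ|}}Q\le C_n$ for all cubes $Q$.

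\begin{lemma}\label{lem:flat}
For every $\eta>0$ there is $\theta>0$ such that every $f\in\mathcal S$ with $D[f]\le\theta$ satisfies
\begin{equation}\label{flat}
\sup_{|h|\le1}\|\delta_hf\|_{L^1}\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $V(x)=\int\big(W(x-y)-W_1^\flat(y)\big)f(y)\dd y$. The integral converges by \eqref{sharp}, because $|W(x-y)-W_1^\flat(y)|\le|W_1^\sharp(x-y)|+C|x|$. We have $\nabla V=\nabla W*f$, so $V$ is $L$-Lipschitz. By Fubini's theorem,
\begin{equation}\label{oscV}
\avg{|V-\avg VQ|}Q\le\omega(R)\qquad\text{for every cube $Q$ of side }R .
\end{equation}

\textbf{Step 1. The weight $e^{-V}$ is almost constant on large cubes.} Let $v=\varphi_{R_0}*V$. On a cube of side $r\ge R_0$, its mean oscillation is at most $\omega(r)$, since $v$ is an average of translates of $V$. On smaller cubes it is at most $C\omega(R_0)$, because \eqref{oscV} and the proof of \eqref{split} give $|\nabla v|\le C\omega(R_0)/R_0$. By \eqref{Hinf}, we can fix $R_0$, independently of $f$, so that the John--Nirenberg inequality applies to $v$.

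Let $Q$ be a cube of side $R$, and put $g=V-\avg VQ$. Since $|V-v|\le\sqrt nLR_0$, we have $\avg{e^{3|g|}}Q\le C$, with $C$ independent of $f$ and $Q$. By Cauchy--Schwarz and \eqref{oscV},
\begin{equation}\label{weight}
\avg{|e^{-g}-1|}Q\le\avg{|g|e^{|g|}}Q\le\avg{|g|}Q^{1/2}\,\avg{e^{3|g|}}Q^{1/2}\le C\omega(R)^{1/2}.
\end{equation}

\textbf{Step 2. Local equilibrium.} Let $Q\in\mathcal Q_R$, with $g$ as above, and let $c_Q=\avg{fe^g}Q\ge0$. We have $\nabla(fe^g)=e^gJ$, and $|g|\le\sqrt nLR$ on $Q$. The Poincar\'e inequality in $L^1(Q)$ gives
\[
\int_Q|f-c_Qe^{-g}|\dd x\le\Lambda_R\int_Q|J|\dd x,\qquad\Lambda_R=CRe^{2\sqrt nLR}.
\]
Jensen's inequality gives $\avg{e^{-g}}Q\ge1$, and hence $c_Q|Q|\le\int_Qf+\Lambda_R\int_Q|J|$.

Suppose that $\Lambda_R\sqrt\theta\le1$, and set $\tilde f=\sum_{Q\in\mathcal Q_R}c_Q\mathbf 1_Q$. Summing over $Q$, and using $\|J\|_{L^1}\le\sqrt\theta$ and \eqref{weight}, we get
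\[
\|\tilde f\|_{L^1}\le2,\qquad\|f-\tilde f\|_{L^1}\le\Lambda_R\sqrt\theta+C\omega(R)^{1/2}.
\]
Since $\|\delta_h\mathbf 1_Q\|_{L^1}\le C|h||Q|/R$, it follows that
\[
\sup_{|h|\le1}\|\delta_hf\|_{L^1}\le2\Lambda_R\sqrt\theta+C\omega(R)^{1/2}+\frac CR .
\]
We choose first $R$ large and then $\theta$ small.
\end{proof}

\section{Propagation of regularity at the diffusive scale}\label{sec:prop}

We now restart the fixed-point argument from a time at which the solution is flat.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In view of Theorem \ref{thm:wp}, \eqref{embed} and \eqref{b1}, it suffices to prove that, for every $\sigma=k+\frac32$,
\begin{equation}\label{universal}
\sup_{\rho_0\in\mathcal P}\ \sup_{t>0}\ \|\rho(t)\|_{\sigma,\sqrt t}<\infty .
\end{equation}
Using \eqref{Hinf}, fix $a\ge1$ such that $\omega(\sqrt t)\le\ee_\sigma$ for $t\ge a$.

\textbf{Step 1. Every solution becomes smooth at the scale $\sqrt a$.} Let $f\in\mathcal S$ satisfy \eqref{flat}. Let $1\le|\alpha|\le k+2$ and $0<r\le n^{-1/2}$. Since $\partial^\alpha\varphi_r$ has integral zero and is supported in the unit ball,
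\[
\|\partial^\alpha f\|_{L^1}\le\|\partial^\alpha f-\varphi_r*\partial^\alpha f\|_{L^1}+\|\partial^\alpha\varphi_r*f\|_{L^1}\le CM_{k+3}\,r+Cr^{-|\alpha|}\eta .
\]
Choosing first $r$ and then $\eta$, we can make all these norms as small as we wish. We also have $\|\delta_hg\|_{L^1}^2\le2|h|\,\|g\|_{L^1}\|\nabla g\|_{L^1}$ for $g\in\mathcal W^{1,1}$. Thus every term of $\|f\|_{\sigma,\sqrt a}$ other than $\|f\|_{L^1}=1$ is small, and there is $\eta>0$ such that \eqref{flat} implies $\|f\|_{\sigma,\sqrt a}\le2$ for $f\in\mathcal S$.

By Lemmas \ref{lem:time} and \ref{lem:flat}, there is therefore $T_*$, independent of $\rho_0$, such that
\[
\|\rho(t_0)\|_{\sigma,\sqrt a}\le2\qquad\text{for some }t_0\in[1,T_*].
\]

\textbf{Step 2. Later times.} By \eqref{free}, the function $v(t)=K_{t-a}*\rho(t_0)$ has norm at most $2A$ in $X^\sigma(a,\infty)$. Lemma \ref{lem:fixed} gives $u=v+\mathcal B_a(u,u)$ with $\|u(t)\|_{\sigma,\sqrt t}\le4A$ for all $t>a$. The translate $u(a+\cdot)$ lies in $X^\sigma(0,\infty)$ and is a solution with datum $\rho(t_0)$. By uniqueness, $\rho(t)=u(t-t_0+a)$ for $t>t_0$.

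If $t\ge2T_*$, then $t-t_0+a\ge t/2$, and so $\|\rho(t)\|_{\sigma,\sqrt t}\le2^{\sigma+2}A$. The times $t\le2T_*$ are covered by \eqref{unit}. This proves \eqref{universal}.
\end{proof}

\section{Convergence to the Gaussian}\label{sec:conv}

In this section, terms written as $O(\cdot)$ or $o(\cdot)$ may depend on $\rho_0$.

\subsection{Rates in terms of the mean oscillation}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $F=\rho\,\nabla W*\rho$. By Lemma \ref{lem:bilinear} and \eqref{universal},
\begin{equation}\label{F}
\|F(s)\|_{\sigma-1,\sqrt s}\le C\frac{\omega(\sqrt s)}{\sqrt s},\qquad|F(s)|\le C\frac{\omega(\sqrt s)}{\sqrt s}\rho(s),\qquad\int F(s)\dd x=0 .
\end{equation}
By \eqref{embed}, it is enough to estimate $\rho(t)-K_t*\rho_0=\int_0^t\nabla K_{t-s}*F(s)\dd s$ in the norm $\|\cdot\|_{\sigma,\sqrt t}$, with $\sigma\ge|\alpha|+n$.

By \eqref{schauder} and \eqref{doubling}, the times $s>t/2$ contribute at most
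\[
C\omega(\sqrt t)\le\frac Ct\int_{\sqrt t/2}^{\sqrt t}r\,\omega(r)\dd r,
\]
which is admissible for both \eqref{rate1} and \eqref{rate2}. By the first bound in \eqref{early}, the times $s\le t/2$ contribute at most $Ct^{-1/2}\int_0^{t/2}\omega(\sqrt s)s^{-1/2}\dd s$. Substituting $r=\sqrt s$ gives \eqref{rate1}.

Now let $m<\infty$. We test \eqref{mild} with the $1$-Lipschitz function $\min\{|x|,N\}$ and let $N\to\infty$. This gives
\begin{equation}\label{moment}
\int|x|\rho(t)\dd x\le m+C\sqrt t+\int_0^t\|F(s)\|_{L^1}\dd s\le m+C\sqrt t .
\end{equation}
Since $F$ has integral zero, the second bound in \eqref{early} applies. The times $s\le t/2$ therefore contribute at most
\[
\frac Ct\int_0^{t/2}(m+\sqrt s)\frac{\omega(\sqrt s)}{\sqrt s}\dd s,
\]
and we obtain \eqref{rate2}.

Finally,
\begin{equation}\label{heat}
\|K_t*\rho_0-K_t\|_{\sigma,\sqrt t}\le\int\|K_t(\cdot-y)-K_t\|_{\sigma,\sqrt t}\dd\rho_0(y)\le C\int\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}\dd\rho_0(y).
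\end{equation}
This tends to zero for every $\rho_0\in\mathcal P$, and it is at most $Cm\,t^{-1/2}$. The right-hand side of \eqref{rate1} tends to zero by \eqref{Hinf}, so \eqref{simpp} follows. If $\omega(r)\le C(1+r)^{-\gamma}$ with $0<\gamma\le1$, then for $t\ge1$ the quantity \eqref{rate2} is at most $C(m\,t^{-1/2}+t^{-\gamma/2})$. Hence
\begin{equation}\label{power}
\|\rho(t)-K_t\|_{L^1}\le C(1+m)\,t^{-\gamma/2}\qquad\text{for }t\ge1,
\end{equation}
which is the last assertion.
\end{proof}

\subsection{Integrable potentials}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
We have $\omega(R)\le2\|W\|_{L^1}R^{-n}$. Thus \eqref{Hinf} holds and $\omega(r)\le C(1+r)^{-n}$. Estimate \eqref{optimal} is \eqref{power} with $\gamma=1$. If $n\ge3$, the integral in \eqref{rate2} stays bounded, which proves the last line of \eqref{second}.

Let $n\le2$. Since $W$ is integrable, $\nabla W*\rho=W*\nabla\rho$. We compare $F$ with $\kappa K_s\nabla K_s$. The difference
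\[
Z(s)=F(s)-\kappa K_s\nabla K_s=\rho(s)\big(W*\nabla\rho(s)-\kappa\nabla K_s\big)+\kappa\big(\rho(s)-K_s\big)\nabla K_s
\]
has integral zero. By \eqref{simpp} and dominated convergence, as $s\to\infty$,
\begin{align*}
\|W*\nabla\rho(s)-\kappa\nabla K_s\|_{L^\infty}&\le\|W\|_{L^1}\|\nabla(\rho(s)-K_s)\|_{L^\infty}+Cs^{-\frac{n+1}2}\int|W(y)|\min\Big\{1,\frac{|y|}{\sqrt s}\Big\}\dd y\\
&=o(s^{-\frac{n+1}2}).
\end{align*}
We combine this with \eqref{moment}, \eqref{simp} and the bound $(\sqrt s+|x|)|\nabla K_s|\le Cs^{-n/2}$. The result is
\[
\int(\sqrt s+|x|)\,|Z(s)|\dd x=\zeta(s)\,s^{-n/2},
\]
where $\zeta$ is bounded on $[1,\infty)$ and tends to zero. For $t\ge2$, \eqref{early} and Young's inequality give
\[
\Big\|\int_1^t\nabla K_{t-s}*Z(s)\dd s\Big\|_{L^1}\le\frac Ct\int_1^{t/2}\frac{\zeta(s)}{s^{n/2}}\dd s+C\int_{t/2}^t\frac{\zeta(s)}{(t-s)^{1/2}s^{(n+1)/2}}\dd s .
\]
This is $o(t^{-1/2})$ if $n=1$ and $o(t^{-1}\log t)$ if $n=2$. By \eqref{early}, \eqref{F} and \eqref{moment}, the times $s\le1$ contribute $O(t^{-1})$ to the integral in \eqref{mild}.

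Since $K_s^2=(8\pi s)^{-n/2}K_{s/2}$, up to these errors $\rho(t)-K_t*\rho_0$ equals
\[
\kappa\int_1^t\nabla K_{t-s}*(K_s\nabla K_s)\dd s=\frac\kappa2\int_1^t(8\pi s)^{-n/2}\Delta K_{t-s/2}\dd s .
\]
If $n=1$, extending the integral to $(0,t)$ changes it by $O(t^{-1})$. If $n=2$, replacing $\Delta K_{t-s/2}$ by $\Delta K_t$ changes it by $O(t^{-1})$, because $\|\Delta K_{t-s/2}-\Delta K_t\|_{L^1}\le Cs\,t^{-2}$. This proves \eqref{second}.
\end{proof}

By scaling, the leading term in \eqref{second} for $n=1$ has norm $c|\kappa|t^{-1/2}$. Here $c>0$, because the Fourier transform of the integral is negative away from the origin.

\subsection{Necessity of the large-scale condition}

\begin{proof}[Proof of Theorem \ref{thm:nec}(a)]
The first assertion is contained in Theorem \ref{thm:conv}. Suppose now that some solution satisfies \eqref{simp}. We must prove \eqref{Hinf}.

The function $\rho^\lambda(t,x)=\lambda^n\rho(\lambda^2t,\lambda x)$ solves \eqref{P} with the potential $U_\lambda(x)=W(\lambda x)-W(\lambda e_1)$. As $\lambda\to\infty$, $\rho^\lambda(t)\to K_t$ in $L^1$, uniformly for $t\in[1,2]$. By hypothesis, and by evenness when $n=1$,
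\begin{equation}\label{U}
|\nabla U_\lambda(x)|\le\frac C{|x|},\qquad|U_\lambda(x)|\le C\big(1+\big|\log|x|\big|\big).
\end{equation}
By the Arzel\`a--Ascoli theorem, every sequence $\lambda\to\infty$ has a subsequence along which $U_\lambda\to U$ locally uniformly in $\Rn\setminus\{0\}$. By \eqref{U}, the convergence also holds in $L^1_{loc}(\Rn)$.

\textbf{Step 1. The limit $U$ is zero.} Let $\phi\in C_c^\infty(\Rn)$. The usual symmetrisation gives
\[
\mathcal T_\lambda[f]:=\int f\,\nabla\phi\cdot(\nabla U_\lambda*f)\dd x=\frac12\iint(\nabla\phi(x)-\nabla\phi(y))\cdot\nabla U_\lambda(x-y)f(x)f(y)\dd x\dd y .
\]
By \eqref{U}, the kernel on the right is bounded uniformly in $\lambda$. So $\mathcal T_\lambda[\rho^\lambda(s)]-\mathcal T_\lambda[K_s]\to0$ uniformly for $s\in[1,2]$. Since $K$ solves the heat equation, the weak form of \eqref{P} shows that $\int_1^t\mathcal T_\lambda[\rho^\lambda(s)]\dd s\to0$ for $t\in[1,2]$. Writing $\nabla U_\lambda*K_s=U_\lambda*\nabla K_s$ and using dominated convergence, we obtain
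\[
\int_1^t\!\!\int K_s\,\nabla\phi\cdot\nabla(U*K_s)\dd x\dd s=0\qquad\text{for }t\in[1,2].
\]
Differentiating at $t=1$ gives $\int K_1\nabla\phi\cdot\nabla V=0$, where $V=U*K_1$. The function $V$ is smooth, and both $V$ and $\nabla V$ grow at most logarithmically. A cut-off therefore allows us to take $\phi=V$, and we find $K_1*\nabla U=0$. The Fourier transform of $K_1$ has no zeros, so $U$ is constant. Since $U(e_1)=0$, we have $U=0$.

\textbf{Step 2. Conclusion.} By Step 1, $U_\lambda\to0$ in $L^1_{loc}$ as $\lambda\to\infty$. Now $\omega(\lambda)$ is the supremum of the mean oscillation of $U_\lambda$ over unit cubes. Separating the cubes that meet the ball $B_N$ from those that do not, we get from \eqref{U}
\[
\omega(\lambda)\le2\int_{B_{N+\sqrt n}}|U_\lambda|\dd x+\frac CN .
\]
We let $\lambda\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}(b)]
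\textbf{Step 1. (i) implies (ii).} Given $\ee>0$, choose $r_\ee$ such that $|w(2r)-w(r)|\le\ee$ for $r\ge r_\ee$. Let $Q$ be a cube of side $R\ge2r_\ee$, and let $r_Q=\sup_Q|x|$. For $x\in Q$ we have $r_\ee\le r_Q\le|x|+\sqrt nR$. Summing over dyadic intervals and using monotonicity,
\[
|W(x)-w(r_Q)|\le\ee\Big(1+\log_2\Big(1+\frac{\sqrt nR}{|x|}\Big)\Big)+\|\nabla W\|_{L^\infty}\,r_\ee\,\mathbf 1_{\{|x|<r_\ee\}} .
\]
The average of the logarithm over $Q$ is bounded by a dimensional constant. Hence $\omega(R)\le C\ee+Cr_\ee^{n+1}R^{-n}$, and \eqref{Hinf} follows.

\textbf{Step 2. (ii) implies (iii) for every datum.} Let $\mathcal N_2(t)=\int|x|^2\rho(t)\dd x$. The drift is bounded, so a standard truncation shows that $\mathcal N_2$ stays finite and that
\begin{equation}\label{virial}
\mathcal N_2'(t)=2n-2\int x\cdot(\nabla W*\rho)\,\rho\dd x=2n-\int|z|\,w'(|z|)\,q_t(z)\dd z,
\end{equation}
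where $q_t(z)=\int\rho(t,y+z)\rho(t,y)\dd y$. Under (ii), \eqref{F} and \eqref{moment} give
\[
|\mathcal N_2'(t)-2n|\le C\omega(\sqrt t)\,(1+m\,t^{-1/2})\to0 .
\]
Together with Theorem \ref{thm:conv}, this proves (iii).

\textbf{Step 3. (iii) for one datum implies (i).} Bounding $\rho(s)$ from below by $\min\{\rho(s),K_s\}$, we find
\[
q_s(z)\ge K_{2s}(z)-2\|K_s\|_{L^\infty}\|\rho(s)-K_s\|_{L^1}.
\]
By \eqref{simp}, for large $t$ we thus have $q_s(z)\ge ct^{-n/2}$ whenever $t/2\le s\le t$ and $|z|\le2\sqrt t$. Here and below $c>0$ is a dimensional constant. Since $w'$ has a sign, \eqref{virial} gives
\[
|\mathcal N_2(t)-\mathcal N_2(t/2)-nt|\ge ct^{1-\frac n2}\int_{\sqrt t}^{2\sqrt t}r^n|w'(r)|\dd r\ge ct\,\big|w(2\sqrt t)-w(\sqrt t)\big| .
\]
The left-hand side is $o(t)$ by (iii), which proves (i).

Finally, if $w'\ge0$, then \eqref{virial} gives $\mathcal N_2(t)\le\mathcal N_2(0)+2nt$. Rescaling and Fatou's lemma show that \eqref{simp} implies $\liminf\mathcal N_2(t)/t\ge2n$. So in this case the last limit in (iii) follows from \eqref{simp}.
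\end{proof}

\appendix
\section{Some comments on the mean oscillation}\label{app}

We verify the examples given in the introduction. Note that \eqref{H0} and \eqref{Hinf} are stable under linear combinations.

\paragraph{Conditions on $W$.}
If $W\in L^q$ with $1\le q<\infty$, H\"older's inequality gives $\omega(R)\le2\|W\|_{L^q}R^{-n/q}$. If $W$ has a finite limit at infinity, then for every $\ee>0$ it is the sum of a constant, an integrable function and a function bounded by $\ee$. In both cases \eqref{Hinf} holds.

\paragraph{Conditions on $\nabla W$.}
By Poincar\'e's inequality, $\omega(R)\le CR^{1-n}\sup_Q\int_Q|\nabla W|$, where $Q$ ranges over cubes of side $R$. In particular $\omega(R)\le C\|\nabla W\|_{L^q}R^{1-n/q}$.

Suppose that $\nabla W\in L^n$ and $n\ge2$. Write $|\nabla W|=g_1+g_2$ with $g_1\in L^1\cap L^\infty$ and $\|g_2\|_{L^n}\le\ee$. Then
\[
\omega(R)\le C\min\big\{R\|g_1\|_{L^\infty},\,R^{1-n}\|g_1\|_{L^1}\big\}+C\ee,
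\]
so both \eqref{H0} and \eqref{Hinf} hold. If $n=1$ and $W'\in L^1$, then $W$ is uniformly continuous and, being even, has the same finite limit at $\pm\infty$. Again both conditions hold.

\paragraph{Logarithmic examples.}
For $w(r)=\pm(\log(2+r))^\beta$ with $\beta>0$, we have $w(2r)-w(r)\to0$ exactly when $\beta<1$, and Theorem \ref{thm:nec}(b) applies. For $W=\sin\log(1+|x|^2)$ we have $|x||\nabla W|\le2$. The functions $W(e^{\pi j}x)$ converge boundedly and almost everywhere to $\sin(2\log|x|)$ as $j\to\infty$ through the integers. This limit is not constant, so \eqref{Hinf} fails.

\begin{thebibliography}{99}

\bibitem{Bed} J. Bedrossian. Intermediate asymptotics for critical and supercritical aggregation equations and Patlak--Keller--Segel models. \emph{Commun. Math. Sci.} 9 (2011), 1143--1161.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame. Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations} (2006), No. 44.

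\bibitem{CCS} J. A. Ca\~nizo, J. A. Carrillo and M. E. Schonbek. Decay rates for a class of diffusive-dominated interaction equations. \emph{J. Math. Anal. Appl.} 389 (2012), 541--557.

\bibitem{CGYZ} J. A. Carrillo, D. G\'omez-Castro, Y. Yao and C. Zeng. Asymptotic simplification of aggregation-diffusion equations towards the heat kernel. \emph{Arch. Ration. Mech. Anal.} 247 (2023). Theorem numbers refer to arXiv:2105.13323.

\bibitem{CJM} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi. Multidimensional stable driven McKean--Vlasov SDEs with distributional interaction kernel: critical thresholds and related models. arXiv:2302.09900.

\bibitem{DG} G. Da Prato and P. Grisvard. \'Equations d'\'evolution abstraites non lin\'eaires de type parabolique. \emph{Ann. Mat. Pura Appl.} 120 (1979), 329--396.

\bibitem{DZ} J. Duoandikoetxea and E. Zuazua. Moments, masses de Dirac et d\'ecomposition de fonctions. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315 (1992), 693--698.

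\bibitem{Gla} G. Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13 (1963), 203--210.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang. Second order fractional mean-field SDEs with singular kernels and measure initial data. arXiv:2302.04392.

\bibitem{JN} F. John and L. Nirenberg. On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14 (1961), 415--426.

\bibitem{KSo} G. Karch and Y. Soga. Aggregation--diffusion equations with regular or repulsive interactions: Gaussian and self-similar asymptotics. arXiv:2609.21456 (2026).

\bibitem{KSu} G. Karch and K. Suzuki. Spikes and diffusion waves in a one-dimensional model of chemotaxis. \emph{Nonlinearity} 23 (2010), 3119--3137.

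\bibitem{Kato} T. Kato. Strong $L^p$-solutions of the Navier--Stokes equation in $\mathbb R^m$, with applications to weak solutions. \emph{Math. Z.} 187 (1984), 471--480.

\bibitem{Sar} D. Sarason. Functions of vanishing mean oscillation. \emph{Trans. Amer. Math. Soc.} 207 (1975), 391--405.

\bibitem{Stam} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control} 2 (1959), 101--112.

\bibitem{Zua} E. Zuazua. Weakly nonlinear large time behavior in scalar convection-diffusion equations. \emph{Differential Integral Equations} 6 (1993), 1481--1491.

\end{thebibliography}

\end{document}
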